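\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\def\<{\langle}
\def\>{\rangle}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}

\begin{document}

\title{Exact sum rules for the neutrino mass hierarchy\\ with
atmospheric neutrinos in ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the neutrino mass hierarchy is the sign of a
neutrino--antineutrino asymmetry integrated over $\ln E$, and we
calculate or bound this asymmetry for an arbitrary density profile.
With one mass splitting, the relation $\int d\ln E\,\ln(\bar
P_{ee}/P_{ee})=\pm2\pi\sin^2\theta_{13}\int V\,dx$ is exact on Earth
chords up to about 9900 km. For muon events in a band of zenith
angles, we prove that the corresponding linear asymmetry has the sign
of the hierarchy, whether normal or inverted. Its value does not
depend on $|\Delta m^2_{31}|$, the energy scale or the fractional
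energy resolution. We bound the effect of an energy threshold and, for
the electron rule, that of the solar splitting. The statements about
event rates assume power-law spectra, and we make no sensitivity
forecast.
\end{abstract}

\maketitle

\section{Introduction}

Both neutrino mass splittings are now measured at the percent level,
but the sign of the larger one, the mass hierarchy, is still not
established. Matter effects \cite{msw} give access to this sign, and
atmospheric neutrinos of a few GeV cross enough of the Earth to feel
them strongly.

Mena, Mocioiu and Razzaque \cite{mmr} proposed to use muon events in
the IceCube deep core for this purpose. With 100 Mt yr and a $10\%$
systematic error they found a $90\%$ CL determination for a normal
hierarchy and $\sin^22\theta_{13}>0.14$. The inverted case was less
favourable, and much of the sensitivity was lost when $|\Delta
m^2_{31}|$ was left free. Later studies mapped the signal in energy
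and angle \cite{ars}, and showed that the inelasticity separates
neutrinos from antineutrinos statistically \cite{rs,icy}. Muon charge
asymmetries had been studied earlier for magnetized detectors
\cite{charge}, where good resolution was found to be crucial
\cite{ps}. Detailed forecasts now exist for the IceCube Upgrade
\cite{upgrade}.

A recent combination of atmospheric data disfavours the inverted
hierarchy at $3.3\sigma$, or $3.9\sigma$ with JUNO \cite{jin}. The
robustness of this preference is under discussion. In the global fit
of Ref.~\cite{nufit} it ranges from $\Delta\chi^2=2.1$ to $14.2$
according to the atmospheric input, and there is a tension in the
value of the atmospheric splitting. The splitting fitted under the
wrong hierarchy, which drives the synergy with JUNO, depends on the
detector response \cite{cg}. All these analyses compute probabilities
numerically for a model Earth and fit the splitting together with the
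hierarchy.

Here we obtain a determination that needs neither the splitting nor a
model of the density profile. An integral over $\ln E$ is clearly
insensitive to a rescaling of $\Delta m^2/E$. The difficulty is to
show that a signal of definite sign survives the integration, because
the hierarchy effect changes sign with energy \cite{ars,rs}. We do
this by evaluating or bounding the integrals with complex analysis.

The method is that of the Bode integral and of trace formulae for the
Zakharov--Shabat system \cite{trace}. Oscillations have been treated
as an inverse problem before \cite{inverse}, and approximate
probabilities are known for general profiles \cite{approx}. To our
knowledge the identities and bounds below are new. They are distinct
from the ``mass ordering sum rule'' of Refs.~\cite{pzf,cg}, which
relates fitted values of $\Delta m^2$.

Section \ref{sec:osc} sets up the oscillation problem and section
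\ref{sec:analy} derives the sum rules. Section \ref{sec:backs} treats
backgrounds, detector response and the solar splitting. We collect the
results with their hypotheses in section \ref{sec:results} and discuss
their limits in section \ref{sec:disc}.

\section{Neutrino Oscillations}
\label{sec:osc}

We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, and
abbreviate $\theta=\theta_{13}\in(0,\pi/4)$, $s=s_{13}$, $c=c_{13}$
and $C=\cos2\theta$. Let $\Delta m^2=\Delta m^2_{31}-s_{12}^2\Delta
m^2_{21}$ \cite{npz}, and define
\begin{equation}
z=\frac{\Delta m^2}{2E},\qquad \sigma=\sgn\Delta m^2 .
\end{equation}
The hierarchy is normal for $\sigma=+1$. In the basis
$|1\>=c_{12}\nu_1+s_{12}\nu_2$, $|2\>=-s_{12}\nu_1+c_{12}\nu_2$ and
$|3\>=\nu_3$ (suitably rephased), the Hamiltonian is, up to a multiple
of the identity,
\begin{align}
H={}&z\,|3\>\<3|+V(x)\,|e\>\<e|\nonumber\\
&+z\alpha\cos2\theta_{12}|2\>\<2|
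+z\epsilon\,\big(|1\>\<2|+|2\>\<1|\big).
\label{eq:H}
\end{align}
Here $|e\>=c|1\>+s|3\>$, $\alpha=\Delta m^2_{21}/\Delta m^2$ and
$\epsilon=\alpha s_{12}c_{12}$. For numerical values we take
$s^2=0.0222$, $|\Delta m^2|=2.5\times10^{-3}$ eV$^2$ and
$|\epsilon|=0.014$, close to the best fit of Ref.~\cite{nufit}.

The potential $V=\sqrt2G_FN_e$ is \emph{any} non-negative piecewise
continuous function on $[0,L]$. We set
\begin{equation}
\Phi=\int_0^LV\,dx>0,\qquad\gamma=sc\,\Phi,\qquad
\Theta=2\theta+\gamma .
\end{equation}
In the mantle $\Phi\simeq1.9\times10^{-4}\bar\rho L$, with the mean
density $\bar\rho$ in g/cm$^3$ and $L$ in km. For Earth densities
\cite{prem}, $\Phi=3.2$, $6.4$ and $8.6$ correspond roughly to zenith
cosines $c_\nu=-0.37$, $-0.62$ and $-0.78$.

Until the end of section \ref{sec:backs} we take $\Delta m^2_{21}=0$.
The state $|2\>$ then decouples and the CP phase $\delta$ drops out.
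Let $|{\perp}\>=-s|1\>+c|3\>$, so that
$|\mu\>=c_{23}|2\>+s_{23}|{\perp}\>$. In terms of the remaining
$2\times2$ evolution matrix $S(z)$, define
\begin{equation}
P=|S_{\perp e}|^2=1-P_{ee},\qquad A=S_{\perp\perp}.
\end{equation}
The other probabilities follow by unitarity from
\begin{equation}
P_{\mu e}=P_{e\mu}=s_{23}^2P,\qquad
P_{\mu\mu}=|c_{23}^2+s_{23}^2A|^2 .
\label{eq:probs}
\end{equation}

We need two properties of $S$. First, $H$ is real and
$H(z,-V)=-H(-z,V)$, so the antineutrino matrix is $\bar
S(z)=S(-z)^*$. Neutrinos and antineutrinos therefore sample the two
halves of the real axis of one function of $z$.

Second, this function is analytic. In the basis $|1\>,|3\>$,
\begin{equation}
H-c^2V=\begin{pmatrix}0&scV\\ scV&z-CV\end{pmatrix}.
\label{eq:H2}
\end{equation}
The Dyson series in $scV$ is a sum over paths that jump between the
two states. A jump at $x$ contributes $-iscV(x)dx$. The part $\Omega$
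of the path spent in $|3\>$, of total length $t$, contributes
$\exp(-izt+iC\int_\Omega V)$. Each matrix element thus has the form
\begin{equation}
e^{ic^2\Phi}S_{jk}(z)=\int_{[0,L]}e^{-izt}\,d\mu_{jk}(t),
\label{eq:paths}
\end{equation}
where the $n$-jump part of the complex measure $\mu_{jk}$ has total
variation at most $\gamma^n/n!$. Hence $S$ is entire, and it is
bounded for $\Im z\le0$.

\section{Analysis}
\label{sec:analy}

We weight energies with a soft threshold,
\begin{equation}
W=\frac{E^2}{E^2+E_0^2}=\frac{a^2}{a^2+z^2},\qquad
a=\frac{|\Delta m^2|}{2E_0}.
\end{equation}
For any of the real quantities $X(z)$ above, the first property gives
\begin{equation}
\int_0^\infty\frac{dE}{E}\,W\,(X-\bar X)=\sigma\int\frac{dz}{z}\,W X .
\label{eq:cross}
\end{equation}
Integrals over $z$ run over the real line and are principal values at
$z=0$. Asymmetries written without $W$ denote the limit $E_0\to0$.

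If $h$ is analytic and bounded in the closed lower half plane, closing
the contour there gives
\begin{align}
\int\frac{dz}{z}\,Wh&=i\pi\,[h(-ia)-h(0)],\label{eq:odd}\\
\int dz\,Wh&=\pi a\,h(-ia).\label{eq:even}
\end{align}

\emph{Electron survival.} We wish to apply these formulae to $\ln
S_{ee}$, so we must exclude zeros. Assume $\Theta<\pi/2$, that is
\begin{equation}
\Phi<\Phi_*=\frac{\pi-4\theta}{\sin2\theta}\simeq8.63 .
\label{eq:phistar}
\end{equation}
This is the analogue of the known $L^1$ condition for the absence of
Zakharov--Shabat eigenvalues \cite{ks}.

Let $\psi(0)=|e\>$ and $u=\psi_3/\psi_1$. From Eq.~(\ref{eq:H2}),
\begin{equation}
u'=-i(z-CV)u-iscV(1-u^2),\quad u(0)=\tan\theta .
\label{eq:ric}
\end{equation}
It follows that $|u|'\le|u|\Im z+scV(1+|u|^2)$. For $\Im z\le0$ this
integrates to
\begin{equation}
\arctan|u(x)|\le\theta+\gamma<\pi/2-\theta .
\label{eq:ubound}
\end{equation}
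Thus $u$ stays finite and $\psi_1=c\,\exp[-i\int V(c^2+scu)]$ never
vanishes. Neither does $S_{ee}=\psi_1(L)[c+su(L)]$, because $s|u|<c$.
For real $z$ we have $|\psi_1|^2=1/(1+|u|^2)$, and
Eq.~(\ref{eq:ubound}) also gives
\begin{equation}
|S_{ee}|\ge\cos\Theta .
\label{eq:peemin}
\end{equation}

Put $u=v\tan\theta$. Then $e^{i\Phi}S_{ee}=e^{g}$, with
\begin{equation}
g=is^2\Phi-is^2\!\int_0^L\!Vv\,dx+\ln[c^2+s^2v(L)]
\label{eq:g}
\end{equation}
and the principal logarithm. By Eq.~(\ref{eq:ubound}), $g$ is analytic
and bounded in the closed lower half plane. At $z=0$ we have
$v\equiv1$, so $g(0)=0$. First-order perturbation theory in $z$ gives
$g'(0)=-is^2L$. At $z=-ia$ the inequality for $|u|'$ shows that
$v(x)\to0$ for each $x>0$ as $a\to\infty$. By dominated convergence,
\begin{equation}
g(-i\infty)=is^2\Phi+\ln c^2 .
\end{equation}

Now let $\ell=-\ln P_{ee}=-2\Re g$, which is non-negative for real
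$z$. Equations (\ref{eq:odd}) and (\ref{eq:even}), and the same
contour applied to $g/z^2$, yield
\begin{align}
\int\frac{dz}{z}\,W\ell&=2\pi\Im g(-ia),\label{eq:M1}\\
\int dz\,W\ell&=-2\pi a\Re g(-ia),\label{eq:M2}\\
\int\frac{dz}{z^2}\,\ell&=2\pi s^2L .\label{eq:M0}
\end{align}
Letting $a\to\infty$ in the first of these, we obtain
\begin{equation}
\Sigma\equiv\int_0^\infty\frac{dE}{E}\ln\frac{\bar P_{ee}}{P_{ee}}
=2\pi\sigma\sin^2\theta_{13}\int_0^LV\,dx .
\label{eq:rule1}
\end{equation}
The third reads
\begin{equation}
\int_0^\infty dE\,\ln\frac1{P_{ee}\bar P_{ee}}
=\pi\sin^2\theta_{13}\,|\Delta m^2|L .
\label{eq:rule0}
\end{equation}
No expansion in $\theta_{13}$ or $V$ has been made. Matter leaves the
total (\ref{eq:rule0}) unchanged, and the asymmetry (\ref{eq:rule1})
depends on it only through the electron column.

\emph{The interference term.} The amplitude $A$ enters $P_{\mu\mu}$
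linearly, so its zeros do not matter. We have $A(0)=1$. In
Eq.~(\ref{eq:paths}) only the path that stays in $|1\>$ has weight at
$t=0$, so $A(-i\infty)=s^2e^{-ic^2\Phi}$. By Eq.~(\ref{eq:odd}),
\begin{equation}
\int\frac{dz}{z}\,W\Re A=-\pi\Im A(-ia)\to\pi s^2\sin(c^2\Phi).
\label{eq:ReA}
\end{equation}
Since $|A|^2=1-P$, the combination $Y=P_{\mu\mu}+s_{23}^2P_{\mu e}$
equals a constant plus $2s_{23}^2c_{23}^2\Re A$. Therefore
\begin{equation}
\int_0^\infty\frac{dE}{E}\,(Y-\bar Y)
=\frac\pi2\,\sigma\,s^2\sin^22\theta_{23}\,\sin(c^2\Phi).
\label{eq:rule2}
\end{equation}
This holds for every $\Phi$, including paths through the core.

\emph{The conversion term.} Event rates are linear in $P$, so we also
need
\begin{equation}
I_a=\int\frac{dz}{z}\,WP,\qquad I=\lim_{a\to\infty}I_a .
\end{equation}
We can bound $I$ uniformly in the profile by interpreting it as an
area. Let $\mu$ be the measure (\ref{eq:paths}) for
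\begin{equation}
S_{\perp e}=sc\,(S_{33}-S_{11})+c^2S_{31}-s^2S_{13}.
\label{eq:Sperp}
\end{equation}
Its total mass vanishes, because $S_{\perp e}(0)=0$. Equation
(\ref{eq:odd}) and its complex conjugate give $\int
We^{-iz\tau}dz/z=-i\pi(1-e^{-a|\tau|})\sgn\tau$. Hence $I=Q(\mu,\mu)$,
where $Q$ is the Hermitian form
\begin{equation}
Q(\mu,\nu)=-i\pi\iint\sgn(t-t')\,d\mu(t)\,d\nu^*(t').
\end{equation}

A measure $\nu$ of zero total mass traces a closed plane curve
$\Gamma_\nu(t)=\nu([0,t))+\frac12\nu(\{t\})$, with atoms drawn as
straight segments. The length of this curve is the total variation of
$\nu$, and
\begin{equation}
Q(\mu,\nu)=-2\pi i\int\Gamma_\nu^*\,d\mu .
\label{eq:Q}
\end{equation}
In particular $Q(\nu,\nu)$ is $4\pi$ times the signed area of the
curve. By the isoperimetric inequality, which holds for the signed
area of any closed rectifiable curve \cite{iso}, $|Q(\nu,\nu)|$ is at
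most the squared length.

Split $\mu=\mu_1+\mu_2$, where $\mu_1$ consists of the zero-jump terms
of Eq.~(\ref{eq:Sperp}) and $C$ times the one-jump term of $S_{31}$.
For $0<t<L$,
\begin{equation}
\Gamma_{\mu_1}(t)=-sc\,\exp\Big(iC\int_{L-t}^LV\,dx\Big).
\end{equation}
The two atoms join the ends of this arc to the origin. The curve
bounds a sector of radius $sc$ and angle $C\Phi$, so
$Q(\mu_1,\mu_1)=2\pi s^2c^2C\Phi$.

The measure $\mu_2$ also has zero mass. Its one-jump, higher odd and
even terms have total variations at most $2s^2\gamma$,
$\sinh\gamma-\gamma$ and $2sc(\cosh\gamma-1)$. These add up to
\begin{equation}
\zeta=\sinh\gamma-C\gamma+2sc\,(\cosh\gamma-1).
\end{equation}
Equation (\ref{eq:Q}) gives $|Q(\mu_2,\mu_1)|\le2\pi sc\,\zeta$, and
the isoperimetric inequality gives $|Q(\mu_2,\mu_2)|\le\zeta^2$.
For every profile, then,
\begin{equation}
I\ge I_-\equiv2\pi s^2c^2C\,\Phi-4\pi sc\,\zeta-\zeta^2 .
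\label{eq:Iminus}
\end{equation}

Since $\zeta$ is non-negative and convex in $\Phi$, the function $I_-$
is concave in $\Phi$. It vanishes at $\Phi=0$. At fixed $\Phi$ the
ratio $I_-/s^2c^2$ decreases with $\theta$, because $C$ decreases and
$\zeta/sc=\Phi(\sinh\gamma/\gamma-C)+2(\cosh\gamma-1)$ increases. At
$s^2=0.0241$ and $\Phi=6.44$ we find $\zeta=0.3783$ and
$I_-=0.906-0.729-0.143>0$. Consequently
\begin{equation}
I_->0\quad\text{for}\quad0<s^2\le0.0241,\quad0<\Phi\le6.44 .
\label{eq:Ipos}
\end{equation}
This covers the $3\sigma$ range of $\theta_{13}$ \cite{nufit} and all
smaller values.

For comparison, uniform matter has
$P=z^2\sin^22\theta\,\sin^2(\omega L/2)/\omega^2$, with
$\omega^2=(z-CV)^2+V^2\sin^22\theta$. We drop the part of $P/z$ that
is odd in $z-CV$, and integrate the identity $\int dz\,\sin(\omega
L)/\omega=\pi J_0(VL\sin2\theta)$ over $L$. The result is
\begin{equation}
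I_{\rm unif}=\frac\pi2\sin2\theta\cos2\theta
\int_0^{\Phi\sin2\theta}\!J_0(t)\,dt .
\label{eq:unif}
\end{equation}
Its term linear in $\Phi$ agrees with the sector area found above.

\section{Backgrounds and systematic uncertainties}
\label{sec:backs}

\emph{Flavour backgrounds.} Let $r$ be the ratio of the initial
$\nu_\mu$ and $\nu_e$ fluxes, and put $k=s_{23}^2-1/r$. In units of
the initial $\nu_\mu$ flux, Eq.~(\ref{eq:probs}) gives
\begin{align}
F_e&=1/r+kP,\nonumber\\
F_\mu&=1-2s_{23}^2c_{23}^2(1-\Re A)-s_{23}^2kP,\\
F_\tau&=2s_{23}^2c_{23}^2(1-\Re A)-c_{23}^2kP.\nonumber
\end{align}
A $\mu$-like sample measures $R=F_\mu+b_eF_e+b_\tau F_\tau$, where
$b_e$ and $b_\tau$ describe misidentified electrons and tau decays.
Its deficit relative to no oscillations is
\begin{equation}
D=\beta_1P+\beta_2(1-\Re A),
\end{equation}
with
\begin{align}
\beta_1&=(s_{23}^2+b_\tau c_{23}^2-b_e)\,k,\nonumber\\
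\beta_2&=\tfrac12(1-b_\tau)\sin^22\theta_{23}.
\end{align}
Unless stated otherwise, we take $r$, $b_e$ and $b_\tau$ to be
independent of energy and equal for neutrinos and antineutrinos. Both
coefficients are positive if $rs_{23}^2>1$, $0\le b_e<s_{23}^2$ and
$0\le b_\tau<1$. For $r\ge2.3$ the first condition holds over the
$3\sigma$ range of $\theta_{23}$ \cite{nufit}, in both octants.

Our observable is
\begin{align}
T(E_0)&=\int_0^\infty\frac{dE}{E}\,W\,(D-\bar D)\nonumber\\
&=\sigma\,[\beta_1I_a+\pi\beta_2\Im A(-ia)],
\label{eq:T}
\end{align}
where we used Eqs.~(\ref{eq:cross}) and (\ref{eq:ReA}). The difference
$D-\bar D$ is $O(E^{-3})$ at high energy.

\emph{Energy response.} Suppose that the reconstructed energy is
$E'=\lambda E$, where the law of $\lambda$ does not depend on $E$, and
that the unoscillated rate is a power law. Both are taken to be the
same for neutrinos and antineutrinos, apart from normalization. The
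observed deficit is then $\<D(E'/\lambda)\>$, where the average uses
the law of $\lambda$ reweighted by the spectrum. A change of variable
gives
\begin{equation}
T_{\rm obs}(E_0)=\<T(E_0/\lambda)\>.
\label{eq:smear}
\end{equation}
The function $T(E_0)$ is bounded, so $T_{\rm obs}(0)=T(0)$. An error
in the energy scale and a resolution of any width or shape drop out
exactly. In this limit each flavour may have its own response, since
the argument applies term by term.

\emph{Threshold.} To control a finite $E_0$ we need an upper limit
$V\le V_m$. Define
\begin{equation}
\eta=\frac{V_m}{a}=\frac{E_0}{E_m},\qquad
E_m=\frac{|\Delta m^2|}{2V_m}.
\end{equation}
In the mantle $E_m\simeq7$ GeV. We assume $\eta\le1/2$ and
$\Phi<\Phi_*$.

At $z=-ia$ write $v=p-iq$. Equation (\ref{eq:ric}) becomes
\begin{align}
p'&=-ap+Vq\,(C+2s^2p),\nonumber\\
q'&=-aq+V[(1-p)(c^2+s^2p)+s^2q^2],
\end{align}
with $(p,q)=(1,0)$ at $x=0$. The flow cannot leave the rectangle $0\le
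p\le1$, $0\le q\le\eta$. Indeed $p'\ge0$ on $p=0$, and
$p'\le-a(1-\eta^2)$ on $p=1$. Likewise $q'\ge0$ on $q=0$, and $q'\le
a\eta(c^2+s^2\eta^2-1)\le0$ on $q=\eta$.

Inside the rectangle $p'\le-ap+\eta V$. Since $aL\ge\Phi/\eta$, this
implies
\begin{equation}
a\!\int_0^L\!p\,dx\le1+\eta\Phi,\quad
p(L)\le p_*\equiv\eta^2+e^{-\Phi/\eta}.
\end{equation}
Thus $0\le\int Vp\le\eta(1+\eta\Phi)$ and $\int Vq\le\eta\Phi$. Also
$c^2+s^2v(L)$ has modulus at least $c^2$ and argument in
$[-s^2\eta/c^2,0]$. Using $-\ln c^2\le s^2/c^2$, Eq.~(\ref{eq:g})
gives
\begin{gather}
s^2m_1\le\Im g(-ia)\le s^2\Phi,\label{eq:img}\\
-\Re g(-ia)\le s^2m_2,\label{eq:reg}
\end{gather}
where
\begin{align}
m_1&=\Phi(1-\eta^2)-\eta(1+c^{-2}),\nonumber\\
m_2&=\eta\Phi+c^{-2}.
\end{align}
By Eq.~(\ref{eq:M1}), inserting $W$ in the rule (\ref{eq:rule1})
replaces $\Phi$ by a number between $m_1$ and $\Phi$.

To bound $I_a$, note that $P/\ell$ decreases with $\ell$. Equation
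(\ref{eq:peemin}) then implies $\kappa\ell\le P\le\ell$ for any
\begin{equation}
0\le\kappa\le\frac{\sin^2\Theta}{-\ln\cos^2\Theta}.
\label{eq:kappa}
\end{equation}
Let $N_\pm$ be the integrals of $W\ell/|z|$ over $\pm z>0$, so that
$I_a\ge\kappa N_+-N_-$. Equations (\ref{eq:M1}) and (\ref{eq:img})
give $N_+-N_-\ge2\pi s^2m_1$. For the sum we use $2/|z|\le
V_m/z^2+1/V_m$ and $W/z^2=1/z^2-W/a^2$. Equations (\ref{eq:M2}),
(\ref{eq:M0}) and (\ref{eq:reg}) then give
\begin{equation}
N_++N_-\le\pi s^2[V_mL+(\eta^{-1}-\eta)m_2].
\end{equation}
Combining the two inequalities,
\begin{align}
I_a\ge B\equiv\pi s^2\Big\{&(1+\kappa)\,m_1\nonumber\\
&-\frac{1-\kappa}{2}\big[V_mL+(\eta^{-1}-\eta)m_2\big]\Big\}.
\label{eq:B}
\end{align}

To bound $\Im A(-ia)$ we use $\det S=e^{-i\Phi-aL}$, which gives
\begin{equation}
A=e^{g-i\Phi}\,y\tilde y+e^{-g-aL}.
\label{eq:Adet}
\end{equation}
Here
\begin{equation}
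y=\frac{S_{\perp e}}{S_{ee}}=-sc\,\frac{1-v(L)}{c^2+s^2v(L)}.
\end{equation}
Because $H$ is symmetric, $\tilde y=S_{e\perp}/S_{ee}$ is the same
quantity for the reversed profile. For $\Phi\ge\pi$ we have
$|v(L)|^2\le p_*^2+\eta^2<1$. Both $-y$ and $-\tilde y$ then have
modulus at least $sc(1-p_*)$ and argument in $[0,\chi]$, where
\begin{equation}
\chi=\arctan\frac{\eta}{1-p_*}+\arctan\frac{s^2\eta}{c^2}.
\end{equation}

Suppose that $m_1\ge0$, $c^2\Phi\ge\pi+2\chi$ and $\Phi\le2\pi$. The
phase of the first term of Eq.~(\ref{eq:Adet}) lies in
$[-\Phi,2\chi-c^2\Phi]$. On this interval the sine is non-negative and
concave, so it is smallest at an endpoint. Hence $\Im A(-ia)\ge G$,
with
\begin{align}
G={}&s^2c^2(1-p_*)^2e^{-s^2m_2}\nonumber\\
&\times\min\{-\sin\Phi,\,-\sin(c^2\Phi-2\chi)\}\nonumber\\
&-e^{s^2m_2-\Phi/\eta}.
\label{eq:G}
\end{align}

\emph{Flavour ratio.} Suppose $\beta_1$ varies with energy and charge
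within a range $0\le\beta_-\le\beta_1\le\beta_+$. The same argument
bounds its contribution to $\sigma T$ from below by $\beta_+B$, with
$\kappa$ replaced by $\kappa\beta_-/\beta_+$. Alternatively, if
$\theta_{23}$ is known, cascades can be added to the sample with
weight $b_e=s_{23}^2+b_\tau c_{23}^2$. Then $\beta_1=0$, and
Eq.~(\ref{eq:T}) holds for arbitrary ratios $r(E)$ and $\bar r(E)$.

\emph{Charge separation.} Two subsamples with different known
antineutrino fractions determine $D$ and $\bar D$ by a linear
inversion. Inelasticity provides such subsamples in ice
\cite{rs,icy}.

The sign of $T(0)$ is fixed in principle even without this separation.
With the response above, a charge-blind spectrum has the form
$w^nh(w)$, where $w=1/E'$ and
\begin{equation}
h(w)=N\,\big\<R(E'/\lambda)+\xi\bar R(E'/\lambda)\big\>.
\label{eq:blind}
\end{equation}
Here $N>0$, and $0\le\xi<1$ expresses the excess of neutrino events.
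If $\lambda$ is bounded, $h$ is entire and $h(0)>0$. Two such spectra
that agree on an energy interval agree for all $w>0$. They therefore
have the same $n$ and the same $h$. Since $w\to-w$ exchanges $R$ and
$\bar R$,
\begin{equation}
\int_0^\infty\frac{dw}{w}\,[h(-w)-h(w)]=N(1-\xi)\,T(0).
\label{eq:unique}
\end{equation}
The two spectra thus give the same sign of $T(0)$.

\emph{Solar splitting.} With $\Delta m^2_{21}\ne0$ a threshold is
essential, because the solar resonance must be excluded. For $P_{ee}$
we can give a bound with a sharp cut $E>E_0$, that is $|z|<a$.

Consider $W(1/z-1/a)$. It is non-positive for $|z|\ge a$. For
$0<|z|<a$ it is at most $1/z$; on the negative side this follows from
$a|z|\ge z^2$. Since $\ell\ge0$, Eqs.~(\ref{eq:M1}), (\ref{eq:M2}),
(\ref{eq:img}) and (\ref{eq:reg}) give
\begin{equation}
\int_{-a}^a\frac{dz}{z}\,\ell\ge2\pi s^2(m_1-m_2).
\end{equation}

Now restore the second line of Eq.~(\ref{eq:H}). The Hamiltonian is
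still real, so $\bar P_{ee}(z)=P_{ee}(-z)$. The diagonal term alone
does not affect $S_{ee}$, and the term of first order in $\epsilon$
vanishes. Iterating Duhamel's formula twice and using unitarity, we
see that $S_{ee}$ changes by at most $(\epsilon zL)^2/2$. Put
\begin{equation}
d=\frac{(\epsilon aL)^2}{2\cos\Theta}.
\end{equation}
If $d<1$, Eq.~(\ref{eq:peemin}) shows that $\ell$ changes by at most
$-2\ln(1-d\,z^2/a^2)$. Integrating over $|z|<a$, we obtain for the
full three-flavour probabilities
\begin{equation}
\sigma\!\int_{E_0}^\infty\!\frac{dE}{E}\ln\frac{\bar P_{ee}}{P_{ee}}
\ge2\pi s^2(m_1-m_2)-2\,{\rm Li}_2(d).
\label{eq:three}
\end{equation}

For the muon sample we have only an estimate. Take uniform matter and
$\theta_{23}=45^\circ$. For $|z|\gg V$, the non-oscillating term of
order $\epsilon s$ in the expansions of Ref.~\cite{series} is
\begin{equation}
\delta F_\mu\simeq\frac{2\epsilon sz}{V}\sin\frac\Phi2
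\Big[\cos\delta\sin\frac\Phi2
-\frac1r\sin\Big(\frac\Phi2-\delta\Big)\Big].
\label{eq:solar}
\end{equation}
Its effect on $T$ follows from $\int W\,dz=\pi a$. For $V/a=1/4$,
$r=3$ and the least favourable $\delta$, the shift is about $0.03$,
$0.015$ and $0.003$ at $\Phi=4$, $5$ and $6$.

\section{Results}
\label{sec:results}

Each of the following statements holds for both hierarchies.
Statements 1 to 4 assume $\Delta m^2_{21}=0$. Statements 2 to 4 also
assume the flux and response model of section \ref{sec:backs}, with
$\beta_1,\beta_2>0$.

\emph{1. Exact sum rules.} For every profile with $\Phi<\Phi_*$,
Eqs.~(\ref{eq:rule1}) and (\ref{eq:rule0}) hold. This covers about
$78\%$ of the upward-going directions. Equation (\ref{eq:rule2}) holds
for every profile and every $\Phi$.

\emph{2. The muon asymmetry gives the hierarchy.} Let
$0<s^2\le0.0241$ and $\pi\le c^2\Phi\le2\pi$, which is roughly
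$-0.62<c_\nu<-0.37$. Equations (\ref{eq:ReA}), (\ref{eq:Iminus}),
(\ref{eq:Ipos}) and (\ref{eq:T}) give
\begin{equation}
\sigma T(0)\ge\beta_1I_-+\pi\beta_2s^2\,|\sin(c^2\Phi)|>0
\label{eq:main}
\end{equation}
for every profile. The value of $T(0)$ does not depend on $|\Delta
m^2|$, the energy scale or the energy resolution.

\emph{3. No charge-blind degeneracy.} In the same range of $s^2$ and
$\Phi$, a normal and an inverted spectrum of the form
(\ref{eq:blind}), with bounded $\lambda$, cannot coincide on any
energy interval. This follows from Eqs.~(\ref{eq:unique}) and
(\ref{eq:main}). The two hypotheses may have different splittings,
mixing angles, profiles, backgrounds, response functions,
normalizations, spectral indices and values of $\xi$.

\emph{4. Finite threshold.} Take $s^2=0.0222$ and $V_m=1.2\,\Phi/L$.
This admits any profile whose peak is at most $20\%$ above its mean.
For $4.5\le\Phi\le6$ and $1/8\le\eta\le1/2$,
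\begin{equation}
\sigma T(E_0)\ge\beta_1B+\pi\beta_2G>0 .
\label{eq:thr}
\end{equation}
To check the positivity of $B$, take $\kappa=0.44$, which satisfies
Eq.~(\ref{eq:kappa}) throughout. Then $B$ is linear in $\Phi$ and
concave in $\eta$, and its values at the four corners are $0.036$,
$0.070$, $0.092$ and $0.155$. On the same domain $m_1>0$, $m_2<4.03$,
$p_*<0.2502$ and $\chi<0.6$. Hence $c^2\Phi-2\chi>3.2$ and
$G>5\times10^{-4}$.

By Eq.~(\ref{eq:smear}), a nominal threshold $\eta=1/4$, about $1.7$
GeV, gives the right sign for any response with $1/2\le\lambda\le2$.

\emph{5. Three flavours.} Take $s^2$ and $V_m$ as in statement 4, with
$\eta=1/4$ and $|\epsilon|\le0.014$. At $|\epsilon|=0.014$ the right
side of Eq.~(\ref{eq:three}) equals $0.019$, $0.054$ and $0.038$ for
$\Phi=3$, $4$ and $5$. It is concave in $\Phi$, because $d$ is convex
and ${\rm Li}_2$ is convex and increasing. For $3\le\Phi\le5$ the
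electron asymmetry above a sharp threshold therefore has the sign of
the hierarchy, for all $\theta_{23}$ and $\delta$.

\begin{table}[t]
\caption{Values of the closed formulae for $s^2=0.0222$. Lower bounds
are rounded down. Rows with a threshold use $\eta=1/4$,
$V_mL=1.2\,\Phi$ and the largest allowed $\kappa$. The last two rows
use $\theta_{23}=45^\circ$, $r=3$ and $b_e=b_\tau=0$. A dash means
that the formula gives no positive bound.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\Phi$ & 3 & 4 & 5 & 6 & 7\\
\hline
$\sigma\Sigma$, exact & 0.418 & 0.558 & 0.697 & 0.837 & 0.976\\
$2\pi s^2m_1$ & 0.32 & 0.45 & 0.58 & 0.71 & 0.84\\
$I_{\rm unif}$ & 0.37 & 0.46 & 0.54 & 0.60 & 0.64\\
$I_-$ & 0.26 & 0.29 & 0.27 & 0.18 & --\\
$B$ & 0.19 & 0.22 & 0.22 & 0.18 & 0.12\\
$\sigma T(0)\ge$ & 0.015 & 0.049 & 0.057 & 0.029 & --\\
$\sigma T(E_0)\ge$ & -- & 0.025 & 0.045 & 0.023 & --\\
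\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:values} shows the size of the effect. At $\Phi=5$ the
two hierarchies differ in $T(E_0)$ by at least $0.09$, whichever
admissible profile is chosen for each. The estimated solar shift from
Eq.~(\ref{eq:solar}) is well below the guaranteed signal at $\Phi=5$
and $6$, but comparable to it at $\Phi=4$. The deeper part of the band
is thus the better choice for muons.

\section{Discussion and Conclusions}
\label{sec:disc}

The extraction proposed in Ref.~\cite{mmr} favoured a normal hierarchy
and was weakened by the uncertainty in $|\Delta m^2_{31}|$. Present
analyses treat both hierarchies by fitting a finite list of nuisance
parameters. The sum rules remove several of these parameters
altogether. The hierarchy becomes the sign of one number that does not
depend on the splitting or the energy response, and this sign is
proved for every density profile with a column in the stated range.
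Such a test is independent of the comparison of mass splittings that
contributes to the present evidence.

The improvement is in exactness and model independence. We have not
shown a larger significance per unit exposure than in
Refs.~\cite{upgrade,jin}, and we do not expect one. A single integral
discards spectral information, and statistical charge separation costs
events. Statement 3 uses analytic continuation, so it proves
uniqueness without giving a stable estimator.

Several effects remain for a detector study. The muon results are
proved for $\Delta m^2_{21}=0$, and their solar correction is only
estimated. The real flavour ratio and fractional resolution vary with
energy. Differences between neutrinos and antineutrinos in
normalization or energy calibration do not cancel and must be
controlled separately. Finally, angular smearing averages $T$ over
true directions. Our sign statements survive an average within the
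stated bands, but migration from outside them has to be modelled.

Once the hierarchy is known, Eq.~(\ref{eq:rule1}) can be read in the
other direction. With $\theta_{13}$ from reactors, it gives the
electron column along a chord with no assumption about how the
electrons are distributed.

\end{document}
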